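\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bal}{bal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Qud}{\mathsf{Q}^{\uparrow\downarrow}}
\newcommand{\Qdu}{\mathsf{Q}^{\downarrow\uparrow}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\ee}{\varepsilon}

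\title{Entropy Contraction for Expanderized Higher Order Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The expanderized walks of Alev and Rao (RANDOM 2024) are versions of the Glauber dynamics in which a random walk on an expander $H$ selects the coordinates to update. Alev and Rao showed that these walks inherit log-Sobolev inequalities from the usual walks. They asked whether entropy contraction, which does not need bounded marginals, is also inherited with a loss that depends only on the expansion of $H$.

We show that the answer is negative in general, and that one local parameter accounts for the failure. Let $\kappa$ be the least constant such that the update operators satisfy $\sP_u\sP_v\le\kappa\,\sP_v\sP_u\sP_v$ entrywise. If a random update contracts entropy at rate $\delta$, then the expanderized walks mix in $O(\Lambda+\delta^{-1}\log(4\kappa)\log\Lambda)$ steps, where $\Lambda=\log(n/\pi_{\min})$. On the other hand, for every constant-degree expander on $[n]$ there is a distribution with $\delta=\Omega(1/n)$ and $\Lambda=O(n\log n)$ on which they need $\Omega(n^2)$ steps. Hence $\log\kappa$ cannot be replaced by any smaller power of it.

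As applications we obtain mixing time (i) $O(n\log n)$ for colorings with $q\ge\max\{\Delta+2,(1+\zeta)\Delta\}$ colors on graphs of arbitrary maximum degree $\Delta$, and (ii) $O\big(\frac{n\log n}{1-\|\sJ\|_{\mathrm{op}}}\big)$ for the Ising model with a PSD interaction matrix, $\|\sJ\|_{\mathrm{op}}<1$, and an arbitrary external field. Both match the known bounds for the Glauber dynamics.
\end{abstract}

\section{Introduction}

\subsection{Down-Up Walks and Their Expanderized Versions}

Let $\pi$ be a distribution with support $\Omega\subseteq U_1\times\cdots\times U_n$, and let $\sP_v$ be the operation of resampling coordinate $v$ from $\pi$ conditional on the other coordinates. Each step of the \emph{down-up walk}, or Glauber dynamics, applies $\sP_v$ for a fresh uniformly random $v$. Alev and Rao \cite{AR24} proposed to read the coordinates off a random walk on a regular graph $H$ with vertex set $[n]$.

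\begin{center}
\fbox{\begin{minipage}{0.82\textwidth}
\textbf{Update Rule for the Walk Driven by $H$}
\begin{enumerate}
\item move from $v_{t-1}$ to a random neighbor $v_t$ in $H$,
\item obtain $x_t$ from $x_{t-1}$ by applying $\sP_{v_t}$.
\end{enumerate}
\end{minipage}}
\end{center}

Their \emph{expanderized up-down walk} $\Qud$ is this process with the coordinate $v_t$ of $x_t$ erased. Their \emph{expanderized down-up walk} $\Qdu$ takes two steps in $H$ between consecutive updates. When $H$ has constant degree, choosing a coordinate costs $O(1)$ random bits instead of $\log_2 n$. Throughout, $\gamma=1-\lambda(H)$ is the two-sided spectral gap of $H$. In this introduction we discuss only single-coordinate updates; Section~\ref{sec:main} treats blocks of every size.

\subsection{Motivation: Log-Sobolev Inequalities Versus Entropy Contraction}

Optimal mixing bounds for the down-up walk are often derived from an inequality
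\begin{equation}\label{eq:intro-at}
\E_{v}\Ent_\pi(\sP_v f)\le(1-\delta)\Ent_\pi(f)\qquad\text{for all } f\ge0,
\end{equation}
also known as approximate tensorization of entropy \cite{CMT15}. We write $\delta$ for the best constant, which is at most $1/n$. The down-up walk then mixes in $O(\delta^{-1}\log\log\pi_{\min}^{-1})$ steps, where $\pi_{\min}=\min_{x\in\Omega}\pi(x)$.

The main theorem of \cite{AR24} needs a stronger input. It gives the expanderized walks a mixing time of order $(\gamma\cdot\mathrm{LS})^{-1}\log\log(n/\pi_{\min})$, where $\mathrm{LS}$ is the log-Sobolev constant of the usual up-down walk. Passing from $\delta$ to $\mathrm{LS}$ costs a factor $\log(1/b)$, where $b$ is the smallest positive conditional probability of a coordinate value.

This cost is real. For uniform $q$-colorings, the indicator that a fixed vertex has a fixed color shows $\mathrm{LS}\le1/(n\log q)$. The log-Sobolev route therefore cannot give fewer than order $n\log q\log n$ steps, and for $q=n^{\Omega(1)}$ it saves no randomness. The first open question in \cite{AR24} asks whether entropy contraction can be transferred directly, at a price depending only on $\gamma$.

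\subsection{Our Results}

\subsubsection*{Entropy Contraction for Expanderized Walks}

Define the \emph{commutation constant} $\kappa$ of $\pi$ as the least number $\kappa\ge1$ such that
\[
\sP_u\sP_v\le\kappa\cdot\sP_v\sP_u\sP_v\qquad\text{entrywise, for all }u,v.
\]
It depends only on the links in which two coordinates are free. It is always at most $1/b$, and it is often bounded when $1/b$ is not. We show in Proposition~\ref{prop:kappa} that
\begin{itemize}
\item $\kappa\le4$ for every list-coloring instance,
\item $\kappa\le1+z$ for the hardcore model of fugacity $z$ on any graph,
\item $\kappa\le16C^2$ for any distribution that satisfies $\delta\ge1/(Cn)$ under all external fields.
\end{itemize}

\begin{theorem}[Simplified Version of Theorems~\ref{thm:ent} and~\ref{thm:mix}]\label{thm:show}
Let $\Lambda=\log(n/\pi_{\min})$. Both expanderized walks satisfy
\[
\Tmix(\ee)\le\frac{C}{\gamma}\left(\Lambda+\frac1\delta\cdot\min\left\{\frac{\log(4\kappa)}{\gamma},\,\log\frac8b\right\}\cdot\log\frac{2+\Lambda}{\ee}\right)
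\]
for a universal constant $C$. Moreover, whatever the value of $\pi_{\min}$, the entropy of every nonnegative function is halved within $C\gamma^{-2}\delta^{-1}\log(4\kappa)\log(2n)$ steps.
\end{theorem}

In particular, if $\gamma=\Omega(1)$, $\kappa=O(1)$ and $\pi_{\min}\ge n^{-O(n)}$, the mixing time is $O(\delta^{-1}\log(n/\ee))$, as for the down-up walk. Applying \eqref{eq:intro-at} to the indicator of a point gives $\log\pi_{\min}^{-1}\le\delta^{-1}\log(1/b)$. So the second entry of the minimum recovers the bound that \cite{AR24} obtain from marginal boundedness, without their hypothesis on the spectral gaps of links.

Here is the idea of the proof. The entropy that $\sP_v$ removes from a density $f$ is comparable to a Dirichlet form, except at \emph{jumps}: pairs $(x,v)$ with $f(x)\ge e^L\sP_vf(x)$ for a large $L$. The Dirichlet form is handled as in \cite{AR24}. The danger with a jump is that the updates preceding a visit to $v$ reveal that the visit is coming, and they may move $x$ to a state where the jump is gone. We show that escaping in this way, without losing a comparable amount of entropy, takes about $L/\log(4\kappa)$ updates. An expander walk cannot be predicted that far ahead. A Vitali covering argument then adds up jumps of all sizes with no further loss.

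\subsubsection*{A Lower Bound for General Complexes}

When $\kappa$ is large the escape can really happen, and the question of \cite{AR24} has a negative answer.

\begin{theorem}[Simplified Version of Theorem~\ref{thm:lower}]\label{thm:showlower}
Let $H$ be a constant-degree graph on $[n]$ with $\gamma>0$, and let $n$ be large. For every large $R$ there is a distribution with $\delta\ge1/(100n)$ and $\log\pi_{\min}^{-1}=O(R\log R)$ for which the down-up walk mixes in $O(n\log R)$ steps, while both expanderized walks need $\Omega(nR)$ steps.
\end{theorem}

Letting $R\to\infty$ shows that the loss is not bounded by any function of $H$. Taking $R=n$, so that $\log\kappa\le\Lambda=O(n\log n)$, shows that $\log(4\kappa)$ in Theorem~\ref{thm:show} cannot be replaced by $(\log4\kappa)^{1-c}$ for any $c>0$.

\subsubsection*{Sampling Using the Expanderized Walks}

We revisit the two applications of \cite{AR24}. Let $H$ be a constant-degree graph with $\gamma=\Omega(1)$; see \cite{Alo21} for constructions.

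\begin{theorem}[Simplified Version of Theorems~\ref{thm:col} and~\ref{thm:ising}]
Both expanderized walks have mixing time
\begin{enumerate}
\item $O_\zeta(n\log(n/\ee))$ for uniform $q$-colorings of any graph of maximum degree $\Delta$, provided that $q\ge\max\{\Delta+2,(1+\zeta)\Delta\}$,
\item $O\big(\frac{n\log(n/\ee)}{1-\|\sJ\|_{\mathrm{op}}}\big)$ for the Ising model with PSD interaction matrix $\sJ$, $\|\sJ\|_{\mathrm{op}}<1$, and any external field $\bh$.
\end{enumerate}
\end{theorem}

The coloring result of \cite{AR24} requires $\Delta,q=O(1)$. The range of $q$ in our statement comes from recent work on the Glauber dynamics \cite{HT26,BCF26}. Our contribution is its transfer to the expanderized walks, uniformly in $\Delta$ and $q$. The Ising bound of \cite{AR24} has an additional factor of order $\|\bh\|_\infty/(1-\|\sJ\|_{\mathrm{op}})$, whereas ours matches the bound of \cite{AJKPV22} for the down-up walk.

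\subsection{Related Work}

The closest work is \cite{AR24}, which builds on derandomized squaring \cite{RV05} and on an inequality of Miclo \cite{Mic97}. Our Lemma~\ref{lem:basic}(2) is essentially their argument. The new ingredient is the treatment of jumps.

Blanca and Rafid \cite{BR26} recently proved that $\delta=\Omega(1/n)$ implies that every systematic scan mixes in $O(\log n)$ sweeps. They assume bounded marginals, connectivity under pinnings, and that each $\sP_v$ commutes with all but $\Delta$ of the other updates. Their constant is exponential in $\Delta$. We allow every pair of updates to interact and allow arbitrarily small marginals, but we rely on the randomness of $H$. Scans are also understood under Dobrushin-type conditions \cite{Hay06,DGJ08}. In general a scan can be polynomially slower than the down-up walk, and Gaitonde and Mossel \cite{GM24} determined the worst-case loss in the spectral gap.

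In our applications a burn-in phase removes the dependence on $\pi_{\min}$. This idea comes from \cite{ALOVV21,AJKPV22}, whose exchange properties are similar in spirit to a bound on $\kappa$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the upper bounds and Section~\ref{sec:lower} the lower bound; neither depends on the other. The applications are in Section~\ref{sec:app}.

\subsection{Open Questions and Future Directions}

\begin{itemize}
\item Suppose $\kappa=O(1)$ but $\pi_{\min}$ is extremely small. Theorem~\ref{thm:show} then pays either the additive term $\Lambda$ or a factor $\log n$. We do not know whether some such payment is necessary, nor whether the factor $\gamma^{-2}$ in front of $\log(4\kappa)$ is.
\item The example in Theorem~\ref{thm:showlower} has large alphabets and slowly mixing links. Can the assumption on $\kappa$ be replaced by entropy contraction in every link?
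\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $a_+=\max\{a,0\}$. The mixing time $\Tmix(\ee)$ is the least $t$ at which the total variation distance to stationarity is at most $\ee$ from every start.

\subsection{Entropy and the Hellinger Distance}

For $f\ge0$ let $\Ent f=\E[f\log f]-\E f\log\E f$. Put $\Psi(a,c)=a\log(a/c)-a+c\ge0$. If $\mathcal G$ is a partition of the probability space and $c>0$ is constant on its parts, then
\begin{equation}\label{eq:bregman}
\Ent f-\Ent\E[f\mid\mathcal G]=\E\,\Psi(f,\E[f\mid\mathcal G])\le\E\,\Psi(f,c),
\end{equation}
because the last two expressions differ by $\E\,\Psi(\E[f\mid\mathcal G],c)$. In particular $\Ent f\le\E\,\Psi(f,c)$ for every constant $c>0$. Pinsker's inequality states that $(\E|f-\E f|)^2\le2\,\E f\cdot\Ent f$.

The following comparison is classical. A proof is in Appendix~\ref{app:psi}.

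\begin{fact}\label{fac:psi}
For $a\ge0$ and $c>0$,
\[
(\sqrt a-\sqrt c)^2\le\Psi(a,c)\le\big(2+(\log(a/c))_+\big)(\sqrt a-\sqrt c)^2.
\]
\end{fact}

For $f,g\ge0$ on $(\Omega,\pi)$ let $d(f,g)=\|\sqrt f-\sqrt g\|_{L^2(\pi)}$ be the Hellinger distance. The function $(\sqrt a-\sqrt c)^2$ is jointly convex. Hence $d^2$ is jointly convex, and $d(\sP f,\sP g)\le d(f,g)$ for every stochastic matrix $\sP$ with $\pi\sP=\pi$.

\subsection{Expander Graphs}

Let $H$ be a regular undirected graph on a set $V$, possibly with loops and parallel edges, and let $\sM$ be its random walk matrix. Let $\lambda$ be the norm of $\sM$ on functions of mean zero, and $\gamma=1-\lambda$. Means and variances over $V$ refer to the uniform distribution $\uni_V$. We have
\begin{equation}\label{eq:entry}
\frac1{2|V|}\le\sM^t(u,v)\le\frac2{|V|}\qquad\text{for all }t\ge\gamma^{-1}\log(2|V|),
\end{equation}
since $|\sM^t(u,v)-1/|V||\le\lambda^t$. We also use the hitting property of expanders, which goes back to \cite{AKS87}. A proof is in Appendix~\ref{app:hit}.

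\begin{fact}\label{fac:hit}
If $A\subseteq V$ has density $\alpha$, a stationary walk $v_0,\dots,v_r$ on $H$ avoids $A$ with probability at most $(1-\gamma\alpha)^r$.
\end{fact}

\subsection{Higher Order Random Walks on Partite Complexes}\label{ss:walks}

An $n$-partite complex $(X,\pi)$ is given by a set of facets $\Omega=X^{(n)}\subseteq U_1\times\dots\times U_n$, with each $U_i$ finite, and a distribution $\pi$ of full support on $\Omega$. Fix a level $\ell$ and put $V=\binom{[n]}{\ell}$. The set $X^{(\ell)}$ consists of the restrictions $x|_v$ with $x\in\Omega$ and $v\in V$. The law of $x|_v$ for $(x,v)\sim\pi\otimes\uni_V$ is denoted by $\pi_\ell$.

Let $\sP_v$ be the stochastic matrix that resamples $x$ from $\pi$ conditional on $x|_v$. It is a conditional expectation, and so an orthogonal projection in $L^2(\pi)$. When $\ell=n-1$, we name each $v$ by the coordinate it omits, so that $V=[n]$.

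We use three parameters.
\begin{itemize}
\item The \emph{entropy contraction constant} $\delta\le1$ is the best constant in \eqref{eq:intro-at}, with $v\sim\uni_V$. In \cite{AR24} it appears as the entropy contraction constant of the up-walk from level $\ell$ to level $n$. By \eqref{eq:bregman}, the inequality can be written as
\begin{equation}\label{eq:at}
\delta\Ent_\pi f\le\E_v\E_\pi\Psi(f,\sP_vf).
\end{equation}
\item The \emph{commutation constant} is the least $\kappa\ge1$ with $\sP_u\sP_v\le\kappa\,\sP_v\sP_u\sP_v$ entrywise for all $u,v\in V$.
\item The \emph{marginal bound} is $b=\min_{x,v}\sP_v(x,x)$. Since $\sP_v\ge b\,\mathsf I$ entrywise, we have $\kappa\le1/b\le1/\pi_{\min}$.
\end{itemize}

Given a regular graph $H$ on $V$, the \emph{driven walk} on $\Omega\times V$ draws $v_t\sim\sM(v_{t-1},\cdot)$ and then $x_t\sim\sP_{v_t}(x_{t-1},\cdot)$. The measure $\pi\otimes\uni_V$ is stationary. One step takes a density $F$ with respect to this measure to $\sQ F$, where
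\begin{equation}\label{eq:Q}
(\sQ F)(\cdot,v)=\sP_v\sum_{u\in V}\sM(v,u)F(\cdot,u).
\end{equation}
We identify functions on $X^{(\ell)}$ with the functions $F$ on $\Omega\times V$ that satisfy $\sP_vF(\cdot,v)=F(\cdot,v)$ for all $v$. On these functions, $\sQ$ is the expanderized up-down walk $\Qud$ of \cite{AR24}, which is reversible with respect to $\pi_\ell$. From time $1$ on, the density of the driven walk is such a function. The driven walk and the face $x_t|_{v_t}$ are then equally far from stationarity.

By \cite[Section 3]{AR24}, the expanderized down-up walk via $H$ factors as $\Qdu=\mathsf D\mathsf U$. Here $\mathsf D$ and $\mathsf U$ are stochastic, they exchange the measures $\pi\otimes\uni_V$ and $\pi_\ell$, and $\mathsf U\mathsf D$ is the expanderized up-down walk via $H^2$. Since $(\mathsf D\mathsf U)^{t+1}=\mathsf D(\mathsf U\mathsf D)^t\mathsf U$, and symmetrically, entropy and mixing bounds pass between these two walks at the cost of one step. The gap of $H^2$ is at least that of $H$. It therefore suffices to prove our results for $\sQ=\Qud$.

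\section{Entropy Contraction for Expanderized Walks}\label{sec:main}

In this section $(X,\pi)$ is an $n$-partite complex, the level $\ell$ is arbitrary, and $H$ is a regular graph on $V=\binom{[n]}\ell$. We assume $\delta,\gamma>0$ and set
\[
\tau=\lceil1/\gamma\rceil,\qquad\beta=\min\{8\tau\log(4\kappa),\ \log(8/b)\}\ge2.
\]

\begin{theorem}\label{thm:ent}
There is a universal constant $C$ such that every positive function $F$ on $X^{(\ell)}$ satisfies $\Ent(\sQ^tF)\le\frac12\Ent F$ in each of the following cases:
\begin{enumerate}
\item $\max F\le e^\Lambda\min F$ and $t\ge C\gamma^{-1}(\beta/\delta+\Lambda)$,
\item $t\ge C\gamma^{-2}\delta^{-1}\log(4\kappa)\log(2|V|)$.
\end{enumerate}
\end{theorem}

The second case extends to $F\ge0$ by continuity. The first case gives our mixing bound.

\begin{theorem}\label{thm:mix}
There is a universal constant $C$ with the following property. If $\mu$ is a distribution on $X^{(\ell)}$ with $\mu\le e^\Lambda\pi_\ell$ and $\ee\in(0,1)$, then $\|\mu\sQ^t-\pi_\ell\|_{\mathrm{TV}}\le\ee$ whenever
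\[
t\ge\frac C\gamma\left(\Lambda+\frac\beta\delta\log\frac{2+\Lambda}\ee\right).
\]
In particular, this bounds $\Tmix(\ee)$ when $\Lambda=\log(|V|/\pi_{\min})$.
\end{theorem}

\begin{remark}
It is necessary to consider many steps at once, even for product measures, where $\kappa=1$ and $\delta=1/n$. Let $\ell=n-1$, let $H$ be $k$-regular, and let $u\ne1$ be a non-neighbor of $1$. Let $F$ indicate that $v=u$ and that the first coordinate takes a fixed value of probability $p$. One step of $\sQ$ removes at most a fraction $\log k/\log(n/p)$ of the entropy of $F$, and this tends to $0$ with $p$.
\end{remark}

We now set up the proof of Theorem~\ref{thm:ent}. Scale $F$ to have mean $1$ and put $F_t=\sQ^tF$. Let $\St$ be the law of the stationary driven walk, and let $\PP$ be its law when started from the density $F_0$. Under $\PP$, the trajectory from time $t$ on is distributed as $F_t(x_0,v_0)\cdot\St$. Under $\St$, the sequence $(v_s)$ is a stationary walk on $H$ and is independent of $x_0$.

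The entropy lost in step $t$ and its pathwise counterpart are
\[
D_t=\Ent F_{t-1}-\Ent F_t,\qquad Z_t=\left(\log\frac{F_{t-1}(x_{t-1},v_{t-1})}{F_t(x_t,v_t)}-1\right)_+.
\]
Note that $D_t\ge0$ and $\sum_{t\ge1}D_t\le\Ent F$. The density of $x_t$ is $f_t(x)=\E_vF_t(x,v)$. We measure the dependence of $F_t$ on $v$ by
\[
e_t(v)=d(F_t(\cdot,v),f_t),\qquad h_t=\E_v\,e_t(v)^2,\qquad\sigma_t^2(x)=\Var_v\sqrt{F_t(x,v)}.
\]
Finally, the size of the jump at $(x,v)$ and the set of directions with a jump of size at least $L$ are
\[
\theta_t(x,v)=\log\frac{f_t(x)}{\sP_vf_t(x)},\qquad A_{t,L}(x)=\{v\in V:\theta_t(x,v)\ge L\}.
\]
We write $\alpha_{t,L}(x)=|A_{t,L}(x)|/|V|$.

\subsection{Basic Estimates}

\begin{lemma}\label{lem:basic}
For every $t\ge0$ the following hold.
\begin{enumerate}
\item $\E_\PP Z_{t+1}\le D_{t+1}$.
\item $\E_\pi\sigma_t^2\le h_t\le2D_{t+1}/\gamma$.
\item For all $g\ge0$ and $u_1,\dots,u_r\in V$, we have $d(\sP_{u_1}\cdots\sP_{u_r}g,f_t)\le d(g,f_t)+2\sum_ie_t(u_i)$. In particular $d(\sP_vf_t,f_t)\le2e_t(v)$.
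\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W=\log F_t(x_t,v_t)-\log F_{t+1}(x_{t+1},v_{t+1})$. Then $\E_\PP W=D_{t+1}$ and $\E_\PP e^{-W}=\E_\St F_{t+1}(x_1,v_1)=1$. Now use $(W-1)_+\le W-1+e^{-W}$.

(2) Let $\bar g(x)=\E_v\sqrt{F_t(x,v)}$, so that $f_t=\bar g^2+\sigma_t^2$. For each $x$,
\[
\sigma_t^2\le\E_v\big(\sqrt{F_t}-\sqrt{f_t}\big)^2=2\sqrt{f_t}\big(\sqrt{f_t}-\bar g\big)\le2\sigma_t^2.
\]
So it remains to show $D_{t+1}\ge\gamma\,\E_\pi\sigma_t^2$. Let $(u,v)$ be a step of the stationary walk on $H$, let $x\sim\pi$ be independent of it, and put $G(x,v)=\E[F_t(x,u)\mid x,v]$. By \eqref{eq:Q}, $F_{t+1}$ is a conditional expectation of $G$. Hence \eqref{eq:bregman} and Fact~\ref{fac:psi} give
\begin{align*}
D_{t+1}\ge\Ent F_t-\Ent G&\ge\E\big(\sqrt{F_t(x,u)}-\sqrt{G(x,v)}\big)^2\\
&\ge\E\Var\big(\sqrt{F_t(x,u)}\,\big|\,x,v\big)\ge(1-\lambda^2)\,\E_\pi\sigma_t^2.
\end{align*}

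(3) Since $\sP_v$ fixes $F_t(\cdot,v)$ and does not increase $d$,
\[
d(\sP_vg,f_t)\le d(g,F_t(\cdot,v))+e_t(v)\le d(g,f_t)+2e_t(v).
\]
The claim follows by induction on $r$.
\end{proof}

\subsection{Jumps Cannot Be Escaped Quickly}

The next lemma is the only place where the definition of $\kappa$ is used. It says that if the walk soon updates a direction which has a large jump now, then the trajectory loses a comparable amount of entropy.

\begin{lemma}\label{lem:escape}
Let $N\ge1$ be an integer and $L\ge4N\log(4\kappa)$. Then
\[
\PP\big[v_{t+s}\in A_{t,L}(x_t)\text{ for some }1\le s\le N\big]\le\PP\big[Z_{t+1}+\dots+Z_{t+N}\ge L/4\big]+130\,e^{-L/4}h_t.
\]
\end{lemma}

\begin{proof}
We may take $t=0$, and we write $f,e,h$ for $f_0,e_0,h_0$. Let $\chi_v(x)=\one[v\in A_{0,L}(x)]$. Let $\mathcal B$ be the event that $\chi_{v_s}(x_0)=1$ for some $1\le s\le N$ and $Z_1+\dots+Z_N<L/4$. We must show $\PP[\mathcal B]\le130e^{-L/4}h$.

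On $\mathcal B$ we have $\log F_0(x_0,v_0)-\log F_N(x_N,v_N)\le N+L/4\le L/2$. Changing measure, and then conditioning on the sequence $(v_r)$, we get
\begin{equation}\label{eq:change}
\PP[\mathcal B]\le e^{L/2}\sum_{s=1}^N\E_\St\big[\chi_{v_s}(x_0)F_N(x_N,v_N)\big]
=e^{L/2}\sum_{s=1}^N\E_\St\big\langle\chi_{v_s},\sP_{v_1}\cdots\sP_{v_N}F_N(\cdot,v_N)\big\rangle_\pi.
\end{equation}

Fix $s$ and write $v=v_s$. Applying the definition of $\kappa$ a total of $s-1$ times, from right to left, gives the entrywise inequality
\[
\sP_{v_1}\cdots\sP_{v_{s-1}}\sP_v\le\kappa^{s-1}\,\sP_v(\sP_{v_1}\sP_v)\cdots(\sP_{v_{s-1}}\sP_v).
\]
So the inner product in \eqref{eq:change} is at most $\kappa^N\langle\sP_v\chi_v,g\rangle_\pi$, where
\[
g=(\sP_{v_1}\sP_v)\cdots(\sP_{v_{s-1}}\sP_v)\,\sP_{v_{s+1}}\cdots\sP_{v_N}F_N(\cdot,v_N).
\]

Since $\chi_v\le e^{-L}f/\sP_vf$, we have $\sP_v\chi_v\le e^{-L}$. Where $\chi_v=1$ we have $f\le4(\sqrt f-\sqrt{\sP_vf})^2$, because $L\ge2$. Thus, by Lemma~\ref{lem:basic}(3),
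\[
\langle\sP_v\chi_v,f\rangle_\pi=\langle\chi_v,\sP_vf\rangle_\pi\le e^{-L}\langle\chi_v,f\rangle_\pi\le4e^{-L}d(f,\sP_vf)^2\le16e^{-L}e(v)^2.
\]
Using $g\le2f+2(\sqrt g-\sqrt f)^2$, we conclude that
\begin{equation}\label{eq:inner}
\langle\sP_v\chi_v,g\rangle_\pi\le e^{-L}\big(32\,e(v)^2+2\,d(g,f)^2\big).
\end{equation}

It remains to bound $d(g,f)$. Under $\St$ each $v_r$ is uniform, so $\E_\St\,e(v_r)^2=h$. By \eqref{eq:Q} and the symmetry of $\sM$,
\[
F_N(\cdot,v_N)=\E_\St\big[\sP_{v_N}\cdots\sP_{v_1}F_0(\cdot,v_0)\,\big|\,v_N\big].
\]
Convexity of $d^2$, Lemma~\ref{lem:basic}(3) and Minkowski's inequality give $\E_\St\,d(F_N(\cdot,v_N),f)^2\le(2N+1)^2h$. The function $g$ is obtained from $F_N(\cdot,v_N)$ by at most $2N$ further updates. The same lemma and Minkowski's inequality therefore give $\E_\St\,d(g,f)^2\le(6N+1)^2h\le49N^2h$.

Substituting into \eqref{eq:inner} and \eqref{eq:change} yields $\PP[\mathcal B]\le130N^3\kappa^Ne^{-L/2}h$. Finally, $N^3\kappa^N\le(4\kappa)^N\le e^{L/4}$.
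\end{proof}

\subsection{Summing Over Jumps of All Sizes}

Given $x_t$, the vertex $v_t$ need not be uniform, and it might be biased away from $A_{t,L}(x_t)$. The next lemma shows that the effect of this bias decays exponentially in time.

\begin{lemma}\label{lem:hit}
Let $A\subseteq V$ have density $\alpha$ and let $r\ge1$. Let $\phi(v)$ be the probability that the walk on $H$ started at $v$ visits $A$ at some time in $[r,2r]$. If $g:V\to\mathbb R_{\ge0}$ has mean $\bar g$ and variance $\sigma^2$, then
\[
\E_v[g^2\phi]\ge\tfrac14\,\bar g^2\min\{1,\gamma r\alpha\}-2\lambda^{2r}\sigma^2.
\]
\end{lemma}

\begin{proof}
We have $\phi=\sM^r\phi_0$, where $\phi_0(v)\in[0,1]$ is the probability of a visit during $[0,r]$. Both functions have the same mean $\bar\phi$, and $\Var\phi\le\lambda^{2r}\Var\phi_0\le\lambda^{2r}\bar\phi$. From $g^2\ge\bar g^2+2\bar g(g-\bar g)$ and the Cauchy--Schwarz inequality,
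\[
\E_v[g^2\phi]\ge\bar g^2\bar\phi-2\bar g\sigma\lambda^r\sqrt{\bar\phi}\ge\tfrac12\bar g^2\bar\phi-2\lambda^{2r}\sigma^2.
\]
By Fact~\ref{fac:hit}, $\bar\phi\ge1-e^{-\gamma r\alpha}\ge\frac12\min\{1,\gamma r\alpha\}$.
\end{proof}

We measure the total size of the large jumps by
\[
\Theta_t(x)=\E_v\big[\theta_t(x,v)\,\one[\theta_t(x,v)\ge\beta]\big],\qquad p_t=\E_\pi\big[f_t\cdot\min\{1,\Theta_t/\beta\}\big].
\]

\begin{lemma}\label{lem:sum}
We have $\sum_{t\ge0}(h_t+p_t)\lesssim\gamma^{-1}\Ent F$.
\end{lemma}

\begin{proof}
The bound on $\sum_th_t$ follows from Lemma~\ref{lem:basic}(2). Since $\theta_t\le\log(1/b)$, we have $p_t=0$ if $\beta=\log(8/b)$. So assume $\beta=8\tau\log(4\kappa)$.

Let $m$ range over $1,2,4,\dots$, and put $N_m=2m\tau$ and $L_m=\beta m^2$. Then $L_m\ge4N_m\log(4\kappa)$. Call a pair $(t,m)$ \emph{heavy} if $\sum_{s\in I(t,m)}Z_s\ge L_m/4$, where $I(t,m)=\{t+1,\dots,t+N_m\}$.

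Since $L_{2m}=4L_m$, we have $\Theta_t\le4\sum_mL_m\alpha_{t,L_m}$. Therefore
\begin{equation}\label{eq:dyadic}
\min\{1,\Theta_t/\beta\}\le4\sum_m\min\{1,m^2\alpha_{t,L_m}\}\le4\sum_mm\cdot\min\{1,m\,\alpha_{t,L_m}\}.
\end{equation}
Apply Lemma~\ref{lem:hit} with $g=\sqrt{F_t(x,\cdot)}$, $A=A_{t,L_m}(x)$ and $r=m\tau$, and average over $x\sim\pi$. The average of $\E_v[g^2\phi]$ is at most the probability bounded in Lemma~\ref{lem:escape}, with $N=N_m$ and $L=L_m$. As $\gamma r\ge m$, we get
\[
\tfrac14\E_\pi\big[(f_t-\sigma_t^2)\min\{1,m\,\alpha_{t,L_m}\}\big]\le\PP[(t,m)\text{ is heavy}]+\big(130e^{-L_m/4}+2e^{-2m}\big)h_t.
\]
Combining this with \eqref{eq:dyadic}, $L_m\ge8m^2$ and $\E_\pi\sigma_t^2\le h_t$ gives
\begin{equation}\label{eq:pt}
p_t\lesssim h_t+\sum_mm\cdot\PP[(t,m)\text{ is heavy}].
\end{equation}

We claim that on every trajectory
\begin{equation}\label{eq:vitali}
\sum_{(t,m)\text{ heavy}}m\le4\sum_{s\ge1}Z_s.
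\end{equation}
It suffices to treat a finite family of heavy pairs, and we use Vitali's greedy selection. Go through the pairs in order of decreasing $m$, and select a pair if its interval is disjoint from all intervals selected so far. Every pair $(t,m)$ can then be charged to a selected pair $(t',m')$ such that $m'\ge m$ and $I(t,m)$ meets $I(t',m')$.

For each $m\le m'$, at most $2N_{m'}$ values of $t$ are charged to $(t',m')$. These values of $m$ sum to at most $2m'$. So the total charge to $(t',m')$ is at most
\[
4m'N_{m'}=8\tau(m')^2\le L_{m'}\le4\sum_{s\in I(t',m')}Z_s.
\]
The selected intervals are disjoint, which proves \eqref{eq:vitali}.

By Lemma~\ref{lem:basic}(1), the right side of \eqref{eq:vitali} has expectation at most $4\Ent F$. Summing \eqref{eq:pt} over $t$ finishes the proof.
\end{proof}

\subsection{Contraction of Entropy, Proof of Theorem~\ref{thm:ent}}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
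Since $\Ent F_t$ is nonincreasing, $T\cdot\Ent F_T\le\sum_{t\ge0}\Ent F_t$ for every $T$. In both cases we bound this sum. We use the identity $\Ent F_t=\Ent_\pi f_t+\E\,\Psi(F_t,f_t)$, which is an instance of \eqref{eq:bregman}.

\medskip\noindent\emph{Case 1.} Averaging preserves the bound on $\max F/\min F$, and $F$ has mean $1$. So $F_t/f_t\le e^\Lambda$ and $f_t\le e^\Lambda$. By Fact~\ref{fac:psi}, $\E\,\Psi(F_t,f_t)\le(2+\Lambda)h_t$.

Fix $t$ and drop it from the notation. Let $B=\{x:\Theta(x)>\beta\}$ and $f'=f\one_{B^c}$. By the definition of $p$, we have $\E_\pi[f\one_B]\le p$ and $\E_\pi[f'\Theta]\le\beta p$. Since $\E_\pi f'\le1$,
\[
\Ent_\pi f=\E_\pi[f'\log f']+\E_\pi[\one_Bf\log f]\le\Ent_\pi f'+\Lambda p.
\]
Apply \eqref{eq:at} to $f'$, and then \eqref{eq:bregman} with $c=\sP_vf$:
\[
\delta\Ent_\pi f'\le\E_v\E_\pi\Psi(f',\sP_vf)=\E_v\E_\pi\big[\one_{B^c}\Psi(f,\sP_vf)+\one_B\sP_vf\big].
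\]
We have the pointwise bounds
\begin{align*}
\Psi(f,\sP_vf)&\le(2+\beta)\big(\sqrt f-\sqrt{\sP_vf}\big)^2+f\,\theta\,\one[\theta\ge\beta],\\
\sP_vf&\le2f+2\big(\sqrt f-\sqrt{\sP_vf}\big)^2.
\end{align*}
The first follows from Fact~\ref{fac:psi} when $\theta<\beta$, and from the definition of $\Psi$ otherwise. By Lemma~\ref{lem:basic}(3), $\E_v\,d(f,\sP_vf)^2\le4h$. Hence $\delta\Ent_\pi f'\le4(4+\beta)h+(\beta+2)p$.

Altogether $\Ent F_t\lesssim(\beta/\delta+\Lambda)(h_t+p_t)$. Lemma~\ref{lem:sum} now gives
\[
\sum_{t\ge0}\Ent F_t\lesssim\gamma^{-1}(\beta/\delta+\Lambda)\Ent F.
\]

\medskip\noindent\emph{Case 2.} Let $N=\lceil\gamma^{-1}\log(2|V|)\rceil$ and $L_0=4N\log(4\kappa)$. By \eqref{eq:entry},
\[
\PP[v_{t+N}\in A_{t,L}(x_t)]\ge\tfrac12\E_\pi[f_t\,\alpha_{t,L}].
\]
Integrating Lemma~\ref{lem:escape} over $L\ge L_0$ and using Lemma~\ref{lem:basic}(1), we get
\[
\E_v\E_\pi\big[f_t\,(\theta_t-L_0)_+\big]\lesssim h_t+D_{t+1}+\dots+D_{t+N}.
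\]
By Fact~\ref{fac:psi}, $\Psi(f_t,\sP_vf_t)\le(2+L_0)(\sqrt{f_t}-\sqrt{\sP_vf_t})^2+f_t(\theta_t-L_0)_+$. Since $F_t\le|V|f_t$, the same fact gives $\E\,\Psi(F_t,f_t)\le(2+\log|V|)h_t\lesssim L_0h_t$. Now \eqref{eq:at} yields
\[
\delta\Ent F_t\lesssim L_0h_t+D_{t+1}+\dots+D_{t+N}.
\]
Summing over $t$ gives $\sum_t\Ent F_t\lesssim\delta^{-1}(L_0/\gamma+N)\Ent F$, as required.
\end{proof}

\subsection{The Mixing Time, Proof of Theorem~\ref{thm:mix}}

Iterating Theorem~\ref{thm:ent} directly would multiply $\Lambda$ by a logarithm. To avoid this, we lower the maximum of the density one layer at a time.

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Put $a=2\beta/\delta\ge4$. By Theorem~\ref{thm:ent}(1), there is an integer $N\lesssim a/\gamma$ such that $\Ent(\sQ^NF)\le\frac1{128}\Ent F$ whenever $\max F\le e^{3a}\min F$.

Suppose $c\ge1$, $0\le\Lambda'\le2a$, $0\le G\le ce^{\Lambda'}$ and $\E G\le1$. Then
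\[
\Ent(c+G)\le\E\,\Psi(c+G,c)\le\E[G\log(1+G/c)]\le1+\Lambda'.
\]
The maximum of $c+G$ is at most $e^{3a}$ times its minimum. Therefore
\begin{equation}\label{eq:layer}
\Ent(c+\sQ^{rN}G)\le128^{-r}(1+\Lambda')\qquad\text{for all integers }r\ge0.
\end{equation}
If $\Lambda\le2a$, the theorem follows from Pinsker's inequality and \eqref{eq:layer}, with $c=1$ and $G=\mu/\pi_\ell$.

Now suppose $\Lambda>2a$. For integers $k\ge2$ and $r\ge0$, define
\[
\rho(k,r)=\sup\big\{\E|\sQ^{rN}G-\E G|\ :\ 0\le G\le e^{ka},\ \E G\le1\big\}.
\]
Clearly $\rho(k,0)\le2$. By \eqref{eq:layer} and Pinsker's inequality, $\rho(2,r)\le\sqrt{12a}\,2^{-r}$.

Let $k\ge3$ and let $G$ be as in the definition of $\rho(k,\cdot)$. Put $c=e^{(k-2)a}$, $G_1=\sQ^NG$ and $E=\{G_1>e^{(k-1)a}\}$. The mean $\bar c$ of $c+G_1$ is at most $2c$. So on $E$,
\[
\Psi(c+G_1,\bar c)\ge G_1(a-\log2-1)\ge aG_1/2.
\]
By \eqref{eq:layer}, $\E[G_1\one_E]\le\frac2a\cdot\frac{3a}{128}\le\frac1{16}$. Thus $16G_1\one_E$ has mean at most $1$ and is bounded by $e^{(k+1)a}$, while $G_1\one_{E^c}\le e^{(k-1)a}$. It follows that
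\[
\rho(k,r+1)\le\rho(k-1,r)+\tfrac1{16}\rho(k+1,r).
\]
Induction on $r$ gives $\rho(k,r)\le\sqrt{12a}\cdot4^k2^{-r}$ for all $k\ge2$.

Take $k=\lceil\Lambda/a\rceil$. Then $\rho(k,r)\le\ee$ for some $r\lesssim\Lambda/a+\log(a/\ee)$. Since $a<\Lambda$, the time $rN$ satisfies the stated bound.
\end{proof}

\section{A Lower Bound for General Complexes}\label{sec:lower}

From now on $\ell=n-1$. We write $x(i)$ for the $i$-th coordinate of a facet $x$.

\begin{theorem}\label{thm:lower}
Let $H$ be a connected $k$-regular graph on $[n]$ with $n>k^2+1$, and let $R\ge\max\{10,2k\}$ be an integer. There is an $n$-partite complex $(X,\pi)$ with
\[
\delta\ge\frac1{100n},\qquad\log\frac1{\pi_{\min}}\le5R\log(10R),\qquad\Tmix(\Qud,1/4)\ge\left\lfloor\frac{nR}{20k}\right\rfloor.
\]
\end{theorem}

Theorem~\ref{thm:showlower} follows for $\Qud$, and for $\Qdu$ by using $H^2$ in place of $H$. The proof uses only that the sets $N_1,N_2$ below contain the relevant neighborhoods. So taking them to be the punctured balls of radius $2$ around two vertices at distance at least $5$ gives one example for both walks.

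We first describe the complex. Since $n>k^2+1$, two vertices of $H$ are at distance at least $3$. Call them $1$ and $2$. Let $N_i$ be the set of neighbors of $i$ other than $i$ itself, and let $I=N_1\cup N_2$.

The coordinates $1$ and $2$ are bits, which we think of as exits. The coordinates in $I$ form a vector of counters $y\in Y=\{0,\dots,R\}^I$. Every other coordinate takes a single value. Put
\[
|y|=\sum_{s\in I}y(s),\qquad\bal(y)=\sum_{s\in N_1}y(s)-\sum_{s\in N_2}y(s),
\]
\[
Y_1=\{y:|y|\le R,\ \bal(y)=0\},\qquad Y_2=\{y:|y|\le R,\ \bal(y)=1\}.
\]
With $w=10R$ and $\eta=w^{-R}$, the facets $(x(1),x(2),y)$ and their weights are
\[
\begin{array}{lll}
(0,0,y)&\text{for }y\in Y_1\cup Y_2,&\text{weight }\eta^2w^{|y|-R},\\
(1,0,y)&\text{for }y\in Y_1,&\text{weight }\eta,\\
(0,1,y)&\text{for }y\in Y_2,&\text{weight }\eta,\\
(1,1,y)&\text{for }y\in Y,&\text{weight }1.
\end{array}
\]
Let $\pi$ be proportional to the weights, and let $\Gamma=\{(1,1,y):y\in Y\}$. Then $\pi(\Gamma)\ge1-2\eta$. Since $|Y|\le1/\eta$ and every weight is at least $\eta^3$, we have $\pi_{\min}\ge\eta^5$. This is the second claim of the theorem.

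At a facet $(0,0,y)$ with $y\in Y_i$, only exit $i$ is open. The down-up walk finds an open exit in $O(n)$ steps. The driven walk must pass through $N_i$ to reach $i$, and with high probability an update in $N_i$ closes exit $i$.

\subsection{Entropy Contraction of the Example}

\begin{lemma}\label{lem:exat}
The complex above has $\delta\ge1/(100n)$.
\end{lemma}

\begin{proof}
Let $f>0$ have mean $1$, so that $f\le\eta^{-5}$ and $\Ent f=\E\,\Psi(f,1)$. Write $\mathcal E_i=\E\,\Psi(f,\sP_if)$. We must show $\Ent f\le100\sum_i\mathcal E_i$.

We first claim that for $a\ge0$ and $0<m\le\eta^{-5}$,
\begin{equation}\label{eq:triangle}
\Psi(a,1)\le11\,\Psi(a,m)+1.1\,\eta^{-1/2}\,\Psi(m,1).
\end{equation}
We have $\Psi(a,1)=\Psi(a,m)+a\log m-m+1$. The inequality $\Psi(a,m^{1.1})\ge0$ rearranges to $a\log m\le10\Psi(a,m)+10(m^{1.1}-m)$. Hence $\Psi(a,1)\le11\Psi(a,m)+\psi(m)$, where $\psi(m)=10m^{1.1}-11m+1$. Both $\psi$ and $\Psi(\cdot,1)$ vanish at $1$ together with their first derivatives. Their second derivatives have ratio $1.1\,m^{0.1}\le1.1\,\eta^{-1/2}$. This proves \eqref{eq:triangle}.

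The complement of $\Gamma$ is the union of
\begin{align*}
B_1&=\{(0,0,y):y\in Y_1\}\cup\{(0,1,y):y\in Y_2\},\\
B_2&=\{(0,0,y):y\in Y_2\}\cup\{(1,0,y):y\in Y_1\}.
\end{align*}
Flipping bit $i$ of a facet in $B_i$ gives a facet outside $B_i$ that is at least $1/\eta$ times heavier. So $\sP_i\one_{B_i}\le\eta$, and $\E[\one_{B_i}\Psi(\sP_if,1)]\le\eta\Ent(\sP_if)\le\eta\Ent f$. Applying \eqref{eq:triangle} on $B_i$ with $a=f$ and $m=\sP_if$, we obtain
\begin{equation}\label{eq:offG}
\E[\one_{\Gamma^c}\Psi(f,1)]\le11(\mathcal E_1+\mathcal E_2)+2.2\sqrt\eta\,\Ent f.
\end{equation}

Conditioned on $\Gamma$, the measure $\pi$ is a product measure, and updates in $I$ preserve $\Gamma$. Let $c=\E[f\mid\Gamma]$. Tensorization of entropy for product measures gives
\[
\E[\one_\Gamma\Psi(f,1)]=\E[\one_\Gamma\Psi(f,c)]+\pi(\Gamma)\Psi(c,1)\le\sum_{s\in I}\mathcal E_s+\pi(\Gamma)(c-1)^2.
\]
By the Cauchy--Schwarz inequality and Fact~\ref{fac:psi},
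\[
\pi(\Gamma)^2(c-1)^2=\big(\E[\one_{\Gamma^c}(f-1)]\big)^2\le\E\big[\one_{\Gamma^c}(\sqrt f-1)^2\big]\cdot\E(\sqrt f+1)^2\le4\,\E[\one_{\Gamma^c}\Psi(f,1)].
\]
Since $\pi(\Gamma)\ge4/5$, it follows that $\Ent f\le\sum_{s\in I}\mathcal E_s+6\,\E[\one_{\Gamma^c}\Psi(f,1)]$. Substitute \eqref{eq:offG} and use $13.2\sqrt\eta\le1/3$ to get $\Ent f\le99\sum_i\mathcal E_i$.
\end{proof}

\subsection{Slow Mixing of the Example, Proof of Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only the bound on the mixing time remains. Call a state $(x,v)$ of the driven walk \emph{safe} if $x=(0,0,y)$ and, for $i=1,2$, we have $y\notin Y_i$ whenever $v\in N_i\cup\{i\}$. Let $v_0$ be uniform, and choose $x_0$ with $|y|\le1$ so that $(x_0,v_0)$ is safe.

Suppose $(x_{t-1},v_{t-1})$ is safe. There are three cases.
\begin{itemize}
\item If $v_t\notin I\cup\{1,2\}$, then $x_t=x_{t-1}$ and the new state is safe.
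\item If $v_t=i\in\{1,2\}$, then $v_{t-1}\in N_i\cup\{i\}$, so exit $i$ is closed. Again $x_t=x_{t-1}$ and the new state is safe.
\item Suppose $v_t\in N_i$ and $|y|<R$. The update chooses among at most two facets. Exactly one has exit $i$ closed: it is $x_{t-1}$ itself, or $x_{t-1}$ with the counter $v_t$ raised by one. The other, if it exists, has a smaller counter and is $w$ times lighter. So the new state is safe with probability at least $1-1/w$, and $|y|$ grows by at most one.
\end{itemize}

Let $T=\lfloor nR/(20k)\rfloor$. Every $v_t$ is uniform and $|I|\le2k$, so the expected number of visits to $I$ during $[1,T]$ is at most $R/10$. With probability at least $9/10$ there are fewer than $R$ visits. While the walk is safe, $|y|<R$ holds before each of the first $R-1$ visits. Safety is therefore lost at one of these visits with probability at most $R/w=1/10$.

Thus $x_T\notin\Gamma$ with probability at least $4/5$, whereas $\pi(\Gamma^c)\le2\eta$. From time $1$ on, the driven walk is as far from stationarity as $\Qud$ (Section~\ref{ss:walks}). So $T-1$ steps of $\Qud$ do not suffice to reach distance $1/4$.
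\end{proof}

\section{Application: Sampling Without Bounded Marginals}\label{sec:app}

In this section $n\ge2$, $\ee\in(0,1/2)$, and $H$ is a regular graph on $[n]$ with gap $\gamma>0$. Constants in $O_\gamma(\cdot)$ depend only on a lower bound for $\gamma$.

\begin{theorem}\label{thm:col}
Fix $\zeta>0$. For uniform proper $q$-colorings of an $n$-vertex graph of maximum degree $\Delta$, with $q\ge\max\{\Delta+2,(1+\zeta)\Delta\}$, both expanderized walks have $\Tmix(\ee)=O_{\gamma,\zeta}(n\log(n/\ee))$.
\end{theorem}

\begin{theorem}\label{thm:ising}
Let $\pi(x)\propto\exp(\frac12\langle x,\sJ x\rangle+\langle\bh,x\rangle)$ on $\{\pm1\}^n$, where $\sJ$ is PSD with $\|\sJ\|_{\mathrm{op}}<1$ and $\bh\in\mathbb R^n$ is arbitrary. Both expanderized walks have
\[
\Tmix(\ee)=O_\gamma\left(\frac{n\log(n/\ee)}{1-\|\sJ\|_{\mathrm{op}}}\right).
\]
\end{theorem}

Both proofs use the following consequence of \eqref{eq:entry} and Fact~\ref{fac:hit}. Put $m=\lceil\gamma^{-1}\log(2n)\rceil$. From any start and for any coordinate $i$,
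\begin{equation}\label{eq:cover}
\Pr[i\notin\{v_1,\dots,v_{m+r}\}]\le2e^{-\gamma r/n}.
\end{equation}
We also note that if the driven walk has density at most $e^\Lambda$ at some time, then Theorem~\ref{thm:mix} applies one step later with the same $\Lambda$.

\subsection{Bounding the Commutation Constant}

Fix two coordinates $i\ne j$, pin all the others, and let $\nu(a,c)$ be the conditional law of $(x(i),x(j))$. Letters $a,a'$ denote values of coordinate $i$, and $c,c'$ denote values of coordinate $j$. Writing out the two matrix products shows that, under this pinning, $\sP_i\sP_j\le K\,\sP_j\sP_i\sP_j$ is equivalent to
\begin{equation}\label{eq:twosite}
\nu(a'\mid c)\le K\sum_{c'}\nu(c'\mid a)\,\nu(a'\mid c')\qquad\text{for all }a'\text{ and all }(a,c)\text{ with }\nu(a,c)>0.
\end{equation}
If the two coordinates are independent under $\nu$, this holds with $K=1$.

\begin{proposition}\label{prop:kappa}
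The commutation constant satisfies the following bounds.
\begin{enumerate}
\item For the uniform distribution on the proper list colorings of any instance, $\kappa\le4$.
\item For the hardcore model of fugacity $z$ on any graph, $\kappa\le1+z$.
\item If $\nu(a,c)\nu(a',c')\le K\,\nu(a,c')\nu(a',c)$ for all pairs, pinnings and values, then $\kappa\le K$. In particular, the Ising model has $\kappa\le\exp(4\max_{i\ne j}|\sJ_{ij}|)$.
\item If every distribution proportional to $\pi(x)\prod_i\phi_i(x(i))$, with $\phi_i\ge0$, has $\delta\ge1/(Cn)$ for a common $C\ge1$, then $\kappa\le16C^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $i$ and $j$ are adjacent. Let $A$ and $B$ be the sets of colors that the pinning leaves to them. The left side of \eqref{eq:twosite} vanishes unless $a'\in A\setminus\{c\}$, in which case it equals $1/|A\setminus\{c\}|$. The sum on the right is
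\[
\frac1{|B\setminus\{a\}|}\sum_{c'\in B\setminus\{a,a'\}}\frac1{|A\setminus\{c'\}|}.
\]
The set $B\setminus\{a,a'\}$ contains $c$, so it has at least half as many elements as $B\setminus\{a\}$. Also $|A\setminus\{c'\}|\le2|A\setminus\{c\}|$. Thus $K=4$ works.

(2) We may assume that $i$ and $j$ are adjacent and that neither has an occupied pinned neighbor. If $a'=0$, then $\nu(a'\mid c')\ge1/(1+z)$ for all $c'$. If $a'=1$, then $\nu(a'\mid c)\le\nu(a'\mid0)$, and the term $c'=0$ has weight at least $1/(1+z)$.

(3) Summing the hypothesis over $a'$ gives $\nu(a\mid c)\le K\nu(a\mid c')$ for all $a$ and all feasible $c,c'$. This implies \eqref{eq:twosite}. For the Ising model, the hypothesis holds with $K=e^{4|\sJ_{ij}|}$.

(4) We verify the hypothesis of (3). Let $a\ne a'$, $c\ne c'$ and $\nu(a,c)\nu(a',c')>0$. Define $s\ge0$ by
\[
s^2=\frac{\nu(a,c')\nu(a',c)}{\nu(a,c)\nu(a',c')}.
\]
Use the fields $\phi$ to impose the pinning, restrict to $\{a,a'\}\times\{c,c'\}$, and rescale rows and columns. This makes $\nu$ proportional to $\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$, or arbitrarily close to it when $s=0$.

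Applying \eqref{eq:at} to $1+tg$ and letting $t\to0$ gives $\Var g\le C\sum_v\|g-\sP_vg\|^2$. Take $g=\pm1$ according to whether $x(i)=a$. This yields $1\le4Cs/(1+s)^2$, and hence $s^{-2}\le16C^2$.
\end{proof}

\subsection{Colorings of Graphs of Unbounded Degree}

We use the following result of Halld\'orsson and Trehan, who credit it to Shao and Shi. See also \cite{BCF26} for large $\Delta$.

\begin{theorem}[\cite{HT26}]\label{thm:HT}
For every $\zeta>0$ there is a constant $C_\zeta$ such that the uniform distribution on proper $q$-colorings of an $n$-vertex graph of maximum degree $\Delta$ has $\delta\ge1/(C_\zeta n)$ whenever $q\ge\max\{\Delta+2,(1+\zeta)\Delta\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
By \eqref{eq:cover}, every coordinate is updated within $t_0=O_\gamma(n\log(n/\ee))$ steps, except with probability $\ee/2$. Condition on a sequence $v_0,\dots,v_{t_0}$ for which this happens.

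For $x_{t_0}$ to equal a given coloring, the last update of each vertex must pick the prescribed color. This has probability at most $(q-\Delta)^{-n}$. Every coloring has $\pi$-measure at least $q^{-n}$, so the conditional density of $(x_{t_0},v_{t_0})$ is at most $n(1+1/\zeta)^n$.

Now apply Theorem~\ref{thm:mix} with error $\ee/2$ and $\Lambda=O_\zeta(n)$. We have $\kappa\le4$ by Proposition~\ref{prop:kappa}, and $\delta\ge1/(C_\zeta n)$ by Theorem~\ref{thm:HT}.
\end{proof}

\subsection{The Ising Model with an Arbitrary External Field}

\begin{theorem}[{\cite{AJKPV22}, \cite[Theorem 4.1]{Lee23}}]\label{thm:isingat}
The distribution in Theorem~\ref{thm:ising} has $\delta\ge(1-\|\sJ\|_{\mathrm{op}})/n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
We show that within $O_\gamma(n\log(n/\ee))$ steps, except with probability $\ee/2$, the driven walk reaches a facet $x$ with $\log(1/\pi(x))=O_\gamma(n\log n)$. The theorem then follows from the strong Markov property and Theorem~\ref{thm:mix}, using Theorem~\ref{thm:isingat} and the bound $\kappa\le e^4$ from Proposition~\ref{prop:kappa}.

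Let $\xi_i(x)=\sum_{j\ne i}\sJ_{ij}x(j)$. Both $\sJ$ and its diagonal lie between $0$ and $\mathsf I$ in the PSD order, so their difference has norm at most $1$. Hence $\sum_i\xi_i(x)^2\le n$. In particular $|\xi_i(x)|\le\sqrt n$ and $\frac1n\sum_i|\xi_i(x)|\le1$. One update changes each $\xi_i$ by at most $2$. So for $t\ge m$, \eqref{eq:entry} gives
\[
\E|\xi_{v_t}(x_{t-1})|\le2m+\E|\xi_{v_t}(x_{t-m})|\le2m+2.
\]

Call coordinate $i$ \emph{misaligned} in $x$ if $\bh_ix(i)<0$. An update of $i$ at $x$ leaves it misaligned with probability at most $\min\{1,e^{-2(|\bh_i|-|\xi_i(x)|)}\}$. The product of this probability and $|\bh_i|$ is at most $|\xi_i(x)|+1$.

Put $N=m+\lceil3n/\gamma\rceil$ and $R=N(2m+3)+m\sqrt n=O_\gamma(n\log n)$, and define
\[
S(x)=\sum_{i\text{ misaligned in }x}\min\{|\bh_i|,5R\}.
\]
By \eqref{eq:cover}, each coordinate goes without an update for $N$ steps with probability at most $1/4$. By the estimates above, the $N$ updates contribute at most $R$ to $S$ in expectation. Thus from any start,
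\[
\E\,S(x_N)\le S(x_0)/4+R.
\]
The right side is at most $S(x_0)/2$ when $S(x_0)>4R$. Since $S\le5Rn$, the probability that $S(x_{jN})>4R$ for all $j=0,\dots,r$ is at most $\frac54n2^{-r}$. This is at most $\ee/2$ for some $r=O(\log(n/\ee))$.

Finally, suppose $S(x)\le4R$. Then no term of $S(x)$ is truncated, so $\langle\bh,x\rangle\ge\|\bh\|_1-8R$. The quadratic term of the exponent lies in $[0,n/2]$ on all of $\{\pm1\}^n$. Hence $\pi(x)\ge2^{-n}e^{-n/2-8R}$, as required.
\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Entropy Versus Hellinger Distance, Proof of Fact~\ref{fac:psi}}\label{app:psi}

\begin{proof}
By homogeneity, take $c=1$ and $a=s^2$, so that $\Psi=2s^2\log s-s^2+1$. The inequality $\log s\ge1-1/s$ gives $\Psi\ge(s-1)^2$.

For $s=1-u\le1$, the inequality $\log s\le-u-u^2/2$ gives $\Psi\le2u^2-u^4\le2(s-1)^2$.

For $s\ge1$, the upper bound is equivalent to $2(2s-1)\log s\le(s-1)(3s-1)$. Since $2\log s\le s-1/s$, the left side is at most $(s-1)(2s+1-1/s)$. Finally, $2s+1-1/s\le3s-1$ because $s+1/s\ge2$.
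\end{proof}

\subsection{The Hitting Property of Expanders, Proof of Fact~\ref{fac:hit}}\label{app:hit}

\begin{proof}
Let $\mathsf E$ be the projection onto constant functions, and let $\Pi$ be multiplication by $\one_{A^c}$. Then $\|\sM-\gamma\mathsf E\|\le\lambda$ and $\|\Pi\mathsf E\Pi\|=1-\alpha$. So $\|\Pi\sM\Pi\|\le\lambda+\gamma(1-\alpha)=1-\gamma\alpha$. The probability of avoiding $A$ is $\langle\one_{A^c},(\Pi\sM\Pi)^r\one_{A^c}\rangle_{\uni_V}\le(1-\gamma\alpha)^r$.
\end{proof}

\end{document}
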